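\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\def\Aa{\mathcal{A}}
\def\Ee{\mathcal{E}}
\def\Mod{\mathrm{Mod}}
\def\Mnd{\mathrm{Mnd}}
\def\Th{\mathrm{Th}}
\def\Acyc{\mathit{Acyc}}
\newcommand{\PSh}[1]{\widehat{#1}}

\begin{document}

\title{A direct proof of the nerve theorem for monads with arities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 18C10, 18C15; Secondary 18B40}
\keywords{Monad, arity, nerve, algebraic theory, groupoid}

\begin{abstract}We prove the nerve theorem for monads with arities from one lemma, which describes the arrows out of $TX$ by their values on terms. The proof uses no monadicity theorem, no Kan extension and no auxiliary category of algebras. The same lemma leads to a short proof of the monad/theory correspondence of Berger, Melli\`es and Weber. Finally, we obtain their arities for the free groupoid monad by lifting terms to the universal cover of a graph.\end{abstract}

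\maketitle

\section*{Introduction.}

Since the work of Lawvere \cite{La} and Linton \cite{Li}, an algebra has had two descriptions: as an object with a structure map for a monad, and as a presheaf on a category of operations. The description of small categories by simplicial sets is of the same kind, and so is Berger's description of strict $\omega$-categories by cellular sets \cite{Be}. Extending work of Leinster, Weber \cite{W} traced these examples to a \emph{nerve theorem} for monads with arities on a cocomplete category. Melli\`es \cite{M} removed the cocompleteness assumption and introduced the corresponding theories. The theorem, and the equivalence between monads and theories built on it, are the central results of Berger-Melli\`es-Weber \cite{BMW}.

The setting is a category $\Ee$ with a dense generator $\Aa$, and a monad $T$ satisfying a colimit condition relative to $\Aa$ (cf. Definition \ref{dfn:arities}). The free algebras on the objects of $\Aa$ form a category $\Theta_T$. The nerve theorem says that $T$-algebras amount to presheaves on $\Theta_T$ whose restriction to $\Aa$ is represented by an object of $\Ee$.

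The proofs known to us compare $T$-algebras with presheaves by way of some third structure. Melli\`es passes through Linton's theorem on presheaves over the whole Kleisli category. The proof in \cite{BMW} passes through the algebras for an induced monad on $\PSh\Aa$, by means of exact adjoint squares and the lifting of essential images. The more general correspondence of Bourke-Garner \cite{BG}, and its higher version by Henry-Meadows \cite{HM}, rely on monadicity theorems. The most elementary treatment, and the closest to ours, is that of Arkor-McDermott \cite{AM}, which passes through the algebras for a relative monad (cf. Remark \ref{rmk:comparison}).

Our aim is to dispense with the third structure. We use the hypothesis on $T$ only once, to show that an arrow out of $TX$ is the same thing as a rule for evaluating terms over $X$. A presheaf on $\Theta_T$ extending the presheaf represented by $X$ is such a rule. It therefore \emph{is} an arrow $TX\to X$, and its two functor laws are the two algebra laws. The theorems below are those of \cite{BMW}, with the same hypotheses; what we contribute is their proofs, which rely on no result of that article. There are three sections:\vspace{1ex}

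Section 1 contains the lemma on terms (Lemma \ref{lma:rules}) and the nerve theorem (Theorem \ref{thm:nerve}, which is \cite[1.10]{BMW}).

Section 2 establishes the monad/theory correspondence (Theorem \ref{thm:correspondence}, which is \cite[3.2 and 3.4]{BMW}). A morphism of theories is again a rule for evaluating terms, and this produces the associated morphism of monads.

Section 3 shows that finite trees are arities for the free groupoid monad on involutive graphs (Theorem \ref{thm:groupoid}, which is \cite[4.15]{BMW}). One lifting argument takes the place of the generic factorisations and the analysis of redundancies in \cite{BMW}.\vspace{1ex}

\emph{Notation and terminology:} Categories are locally small, and composition is written by juxtaposition. We write $(T,\mu,\eta)$ for a monad on $\Ee$, $\Ee^T$ for its category of algebras, and $F$ for the free algebra functor. Presheaves of sets on $\Aa$ form the category $\PSh\Aa$. Restriction of presheaves along a functor $j$ is written $j^*$, and its left adjoint $j_!$.

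\section{Algebras and their nerves.}

\subsection{Dense generators}\label{sct:dense}
We fix a category $\Ee$ and a \emph{dense generator} $\Aa$, i.e. a small full subcategory for which the functor
\[\nu:\Ee\to\PSh\Aa,\qquad(\nu X)(A)=\Ee(A,X),\]
is fully faithful. No limits or colimits are assumed to exist in $\Ee$. The objects of $\Aa$ are called \emph{arities}, and the letters $A,A',B,C$ always denote arities. For an object $X$, the arrows $A\to X$ form a cocone indexed by $\Aa/X$, the \emph{$\Aa$-cocone} of $X$. Its image under $\nu$ is the usual presentation of $\nu X$ as a colimit of representables.

\begin{dfn}[\cite{W}, \cite{BMW}]\label{dfn:arities}A monad $T$ on $\Ee$ \emph{has arities $\Aa$} if the image under $\nu T$ of every $\Aa$-cocone is a colimit cocone in $\PSh\Aa$.\end{dfn}

\subsection{Terms and rules}\label{sct:terms}
A \emph{term} over $X$, of shape $B$, is a pair $(h,g)$ of arrows $h:A\to X$ and $g:B\to TA$. Its \emph{value} is $T(h)g:B\to TX$. One may think of $g$ as an operation and of $h$ as its list of arguments. \emph{Equivalence} of terms is the equivalence relation generated by
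\[(hk,g)\sim(h,T(k)g)\qquad(k:A'\to A,\quad h:A\to X,\quad g:B\to TA').\]
The classes of terms of shape $B$ are the elements of the colimit of the sets $\Ee(B,TA)$ over $\Aa/X$. As colimits of presheaves are pointwise, Definition \ref{dfn:arities} reads:
\begin{equation}\label{eq:arities}
\text{\emph{every arrow $B\to TX$ is the value of a term, unique up to equivalence.}}
\end{equation}
This familiar reading of the definition appears in \cite[2.5]{BMW} in the language of factorisation categories.

A \emph{rule} from $X$ to $Y$ assigns to each term $(h,g)$ over $X$, of shape $B$, an arrow $\rho(h,g):B\to Y$, in such a way that
\[\rho(hk,g)=\rho(h,T(k)g)\qquad\text{and}\qquad\rho(h,gb)=\rho(h,g)b\]
for all arrows $k$, $b$ of $\Aa$ for which these expressions are defined.

\begin{lma}\label{lma:rules}Let $T$ have arities $\Aa$. For every rule $\rho$ from $X$ to $Y$ there is an arrow $\xi:TX\to Y$ such that $\rho(h,g)=\xi T(h)g$ for all terms $(h,g)$. Two arrows $TX\to Y$ which agree on the values of all terms are equal.\end{lma}

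\begin{proof}By (\ref{eq:arities}) and the first identity, $T(h)g\mapsto\rho(h,g)$ is a well-defined function $\Ee(B,TX)\to\Ee(B,Y)$. By the second identity it is natural in $B$, so it comes from an arrow $\xi$, since $\nu$ is full. The last assertion holds because every arrow $B\to TX$ is a value and $\nu$ is faithful.\end{proof}

\subsection{The nerve of an algebra}\label{sct:nerve}
Let $\Theta_T$ be the full subcategory of $\Ee^T$ on the free algebras $FA$, with objects indexed by the arities, and let $j_T:\Aa\to\Theta_T$ be induced by $F$. The \emph{nerve functor} $\nu_T:\Ee^T\to\PSh{\Theta_T}$ sends an algebra to the presheaf it represents on $\Theta_T$.

Algebra maps $FA\to(X,\xi)$ correspond to arrows $h:A\to X$, via $h\mapsto\xi T(h)$. We use this to regard the arrows $B\to A$ of $\Theta_T$ as arrows $g:B\to TA$ of $\Ee$. The composite of $g$ with $g':C\to TB$ is then $g*g'=\mu_AT(g)g'$, the identity of $A$ is $\eta_A$, and $j_T(k)=\eta_Ak$ for $k:A'\to A$. The unit laws and the naturality of $\eta$ and $\mu$ give
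\begin{gather}
j_T(k)*g=T(k)g,\qquad g*j_T(b)=gb,\label{eq:free}\\
T(h)(g*g')=\mu_XT(x)g'\qquad\text{where }x=T(h)g.\label{eq:subst}
\end{gather}
In the same way, $\nu_T(X,\xi)$ is the presheaf $A\mapsto\Ee(A,X)$ on which $g$ acts by
\begin{equation}\label{eq:action}
h\cdot g=\xi T(h)g,
\end{equation}
and $\nu_T$ sends an algebra map $f$ to composition with $f$. As $h\cdot j_T(k)=hk$, we have $j_T^*\nu_T(X,\xi)=\nu X$.

\begin{thm}[Nerve theorem]\label{thm:nerve}If $T$ has arities $\Aa$, then $\nu_T$ is fully faithful, so that $\Theta_T$ is a dense generator of $\Ee^T$. A presheaf $M$ on $\Theta_T$ is isomorphic to the nerve of an algebra if and only if $j_T^*M\cong\nu X$ for some object $X$ of $\Ee$.\end{thm}

\begin{proof}By density of $\Aa$, a map of presheaves $\nu_T(X,\xi)\to\nu_T(Y,\zeta)$ is the same as an arrow $f:X\to Y$ such that $f(h\cdot g)=(fh)\cdot g$ for all terms $(h,g)$. This equation reads $f\xi\,T(h)g=\zeta T(f)\,T(h)g$. By Lemma \ref{lma:rules} it holds for all terms exactly when $f\xi=\zeta T(f)$. Hence $\nu_T$ is fully faithful.

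We have already seen that the condition on $M$ is necessary. Suppose that it holds. Since $j_T$ is bijective on objects, we may rename the elements of $M$ so that $j_T^*M=\nu X$. Writing $h\cdot g$ for $M(g)(h)$, we have
\[h\cdot j_T(k)=hk\qquad\text{and}\qquad(h\cdot g)\cdot g'=h\cdot(g*g').\]
By (\ref{eq:free}) it follows that $(hk)\cdot g=h\cdot(T(k)g)$ and $h\cdot(gb)=(h\cdot g)b$. So the action is a rule, and Lemma \ref{lma:rules} provides an arrow $\xi:TX\to X$ satisfying (\ref{eq:action}).

For every $h:A\to X$ we have $\xi\eta_Xh=\xi T(h)\eta_A=h\cdot\eta_A=h$, whence $\xi\eta_X=1_X$ by density. Next, let $(x,g')$ be a term over $TX$, and write $x=T(h)g$ using (\ref{eq:arities}). Then $\xi x=h\cdot g$, so that (\ref{eq:action}) and (\ref{eq:subst}) give
\[\xi T(\xi)\,T(x)g'=(\xi x)\cdot g'=(h\cdot g)\cdot g'=h\cdot(g*g')=\xi\mu_X\,T(x)g'.\]
Hence $\xi T(\xi)=\xi\mu_X$ by Lemma \ref{lma:rules}. Thus $(X,\xi)$ is an algebra, and (\ref{eq:action}) says that its nerve is $M$.\end{proof}

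\begin{rmk}\label{rmk:comparison}The idea of using density to turn a presheaf action into arrows of $\Ee$ is not ours. Arkor-McDermott \cite[Section 2]{AM}, who trace elements of their argument to Linton \cite[Section 5]{Li}, use it to attach an arrow $TA\to X$ to each arrow $A\to X$. They sketch how this identifies the presheaves in question with the algebras for a relative monad, and they prove an enriched version by formal methods. That identification holds for every monad. To reach Theorem \ref{thm:nerve} from it, as in \cite[2.17]{AM}, a second one is required, between relative algebras and Eilenberg-Moore algebras, and it is there that the arities are needed. Along that route, structures, laws and morphisms are each translated twice. Lemma \ref{lma:rules} produces $TX\to X$ at once, and leaves three equations to check: one for morphisms, one for the unit and one for the multiplication. The argument is specific to ordinary categories, and we make no claim about the enriched or higher versions.\end{rmk}

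\begin{rmk}Uniqueness in (\ref{eq:arities}) served only to make $\xi$ well defined. If we merely assume that every arrow $B\to TX$ is the value of a term, the proof still shows that $\nu_T$ is fully faithful, a result of Day discussed in \cite[1.11]{BMW}. It also shows that a presheaf $M$ with $j_T^*M=\nu X$ is then a nerve if and only if $h\cdot g$ depends only on the value $T(h)g$.\end{rmk}

\section{Monads and theories.}

\begin{dfn}[\cite{M}, \cite{BMW}]\label{dfn:theory}A \emph{theory with arities $\Aa$} is a functor $j:\Aa\to\Theta$, bijective on objects, such that $j^*j_!$ maps the essential image of $\nu$ into itself. Its \emph{models} are the presheaves $M$ on $\Theta$ with $j^*M$ in the essential image of $\nu$.\end{dfn}

The models form a full subcategory $\Mod_\Theta$ of $\PSh\Theta$. Theories and functors under $\Aa$ form a category $\Th(\Ee,\Aa)$. Monads with arities $\Aa$ form a category $\Mnd(\Ee,\Aa)$, whose morphisms $S\to T$ are the natural transformations $\phi$ with
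\[\phi_X\eta^S_X=\eta^T_X\qquad\text{and}\qquad\phi_X\mu^S_X=\mu^T_X\phi_{TX}S(\phi_X).\]
Such a morphism induces a functor between Kleisli categories, which restricts to a functor $\Theta_\phi:\Theta_S\to\Theta_T$ under $\Aa$. It sends $g:B\to SA$ to $\phi_Ag$.

\begin{prp}\label{prp:morphisms}Let $S$ and $T$ be monads on $\Ee$, and let $S$ have arities $\Aa$. Every functor $\theta:\Theta_S\to\Theta_T$ under $\Aa$ equals $\Theta_\phi$ for exactly one monad morphism $\phi$.\end{prp}

\begin{proof}Terms and rules are here taken with respect to $S$. By (\ref{eq:free}) we have $\theta(S(k)g)=T(k)\theta(g)$ and $\theta(gb)=\theta(g)b$. So $(h,g)\mapsto T(h)\theta(g)$ is a rule from $X$ to $TX$, and by Lemma \ref{lma:rules} there is a unique $\phi_X:SX\to TX$ with
\begin{equation}\label{eq:phi}
\phi_XS(h)g=T(h)\theta(g)
\end{equation}
for all terms over $X$. Any monad morphism inducing $\theta$ satisfies (\ref{eq:phi}) by naturality, which proves uniqueness. Taking $h=1_A$ gives $\phi_Ag=\theta(g)$, so it only remains to see that $\phi$ is a monad morphism.

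For $f:X\to Y$, both $\phi_YS(f)$ and $T(f)\phi_X$ send the value $S(h)g$ to $T(fh)\theta(g)$. Hence $\phi$ is natural, by Lemma \ref{lma:rules}. Taking $g=\eta^S_A$ in (\ref{eq:phi}) gives $\phi_X\eta^S_Xh=\eta^T_Xh$ for all $h$, and so $\phi_X\eta^S_X=\eta^T_X$. Finally, for a term $(x,g')$ over $SX$, write $x=S(h)g$. Then (\ref{eq:subst}) and (\ref{eq:phi}) give
\begin{align*}
\phi_X\mu^S_X\,S(x)g'&=\phi_XS(h)(g*g')=T(h)\bigl(\theta(g)*\theta(g')\bigr)\\
&=\mu^T_XT(\phi_Xx)\theta(g')=\mu^T_X\phi_{TX}S(\phi_X)\,S(x)g',
\end{align*}
and the multiplication law follows from Lemma \ref{lma:rules}.\end{proof}

\begin{thm}\label{thm:correspondence}The construction $T\mapsto(\Theta_T,j_T)$ is part of an adjoint equivalence $\Mnd(\Ee,\Aa)\simeq\Th(\Ee,\Aa)$. For each monad $T$ with arities $\Aa$, the nerve functor gives an equivalence $\Ee^T\simeq\Mod_{\Theta_T}$.\end{thm}

\begin{proof}Let $T$ have arities $\Aa$. The coend formula
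\[(j_T^*(j_T)_!\nu X)(B)=\int^{A}\Ee(A,X)\times\Ee(B,TA)\]
describes, by (\ref{eq:free}), the set of classes of terms over $X$ of shape $B$. So (\ref{eq:arities}) gives $j_T^*(j_T)_!\nu X\cong\nu TX$, and $(\Theta_T,j_T)$ is a theory. The assertion about its models is Theorem \ref{thm:nerve}. The functor $T\mapsto\Theta_T$, $\phi\mapsto\Theta_\phi$ is fully faithful by Proposition \ref{prp:morphisms}. It is therefore enough to show that it is essentially surjective.

Given a theory $j:\Aa\to\Theta$, we use the same monad as \cite{BMW}. By Definition \ref{dfn:theory}, the adjunction $j_!\dashv j^*$ restricts to one between the essential image of $\nu$, which is equivalent to $\Ee$, and $\Mod_\Theta$. Thus $L=j_!\nu:\Ee\to\Mod_\Theta$ has a right adjoint, and the resulting monad $T$ satisfies $\nu T\cong j^*j_!\nu$. The functor $\nu$ sends $\Aa$-cocones to colimit cocones, and $j^*j_!$ preserves colimits, so $T$ has arities $\Aa$. As for any adjunction, the bijections $\Ee(B,TA)\cong\Mod_\Theta(LB,LA)$ turn $*$ into composition and $j_T(k)$ into $L(k)$. Since $\nu A$ is representable, $LA\cong\Theta(-,jA)$ naturally in $A$. The Yoneda lemma now gives an isomorphism $\Theta_T\cong\Theta$ under $\Aa$.\end{proof}

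\section{Trees and free groupoids.}

\subsection{Involutive graphs}
An \emph{involutive graph} is a directed graph with an involution $e\mapsto\bar e$ on its edges which exchanges source and target; $\bar e=e$ is allowed. Every groupoid has an underlying involutive graph, with $\bar e=e^{-1}$. The forgetful functor has a left adjoint, and we write $G$ for the induced monad. Recall that the groupoid $GX$ has the vertices of $X$ as objects and the \emph{reduced paths} as arrows, these being the paths in which no edge $e$ is immediately followed by $\bar e$. Paths are composed by concatenating and cancelling.

A \emph{tree} is a connected acyclic graph, i.e. a non-empty involutive graph $q$ with exactly one reduced path $[a,b]$ from any vertex $a$ to any vertex $b$. A morphism into $Gq$ is then the same as a function on vertices. Let $\Acyc$ be a skeleton of the full subcategory of finite trees; we identify each finite tree with its copy in $\Acyc$. Involutive graphs form a presheaf category whose representables are finite trees, namely a single vertex and a single pair of opposite edges. Hence $\Acyc$ is a dense generator, since a full subcategory containing a dense one is dense \cite[3.9]{GU}.

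\subsection{The universal cover}\label{sct:cover}
We recall a classical construction, cf. \cite{St}. Let $x$ be a vertex of $X$. The vertices of $\widetilde X$ are the arrows $u:x\to y$ of $GX$. For each such $u$ and each edge $e$ of $X$ with source $y$, there is an edge $(u,e)$ from $u$ to $eu$, whose opposite is $(eu,\bar e)$. Define $\pi:\widetilde X\to X$ by $\pi(u)=y$ and $\pi(u,e)=e$.

A path $w$ in $X$ starting at $\pi(u)$ has a unique lift starting at $u$. The lift ends at $wu$, and it is reduced if and only if $w$ is. Consequently there is exactly one reduced path from $u$ to $u'$, the lift of $u'u^{-1}$. So $\widetilde X$ is a tree, and $G(\pi)[u,u']=u'u^{-1}$.

\begin{thm}\label{thm:groupoid}The monad $G$ has arities $\Acyc$.\end{thm}

\begin{proof}We verify (\ref{eq:arities}) for a morphism $f:p\to GX$, where $p$ is a finite tree. Choose a vertex $v$ of $p$ and form $\widetilde X$ at $x=f(v)$. For each vertex $a$ of $p$, let $u_a$ be the composite in $GX$ of the arrows $f(e)$ along the path $[v,a]$. This is a vertex of $\widetilde X$, and $f(e)=u_bu_a^{-1}$ for every edge $e:a\to b$.

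Call a finite subtree $r$ of $\widetilde X$ \emph{admissible} if it contains all the $u_a$. The function $a\mapsto u_a$ then defines $f_r:p\to Gr$, and by \ref{sct:cover} the term $(\pi|_r,f_r)$ has value $f$. The union of the paths $[u_v,u_a]$ is admissible, so such terms exist. An inclusion of admissible subtrees makes the two terms equivalent, and the union of two admissible subtrees is admissible. Hence all these terms are equivalent.

Now let $(h,g)$ be any term with value $f$, where $h:q\to X$ and $g:p\to Gq$. Lift $h$ to $k:q\to\widetilde X$ by putting $k(z)=G(h)[g(v),z]$ on vertices, and $k(e)=(k(z),h(e))$ on edges $e$ with source $z$. The composite of the arrows $g(e)$ along $[v,a]$ is $[g(v),g(a)]$, as $q$ is a tree. Applying the functor $G(h)$ gives $k(g(a))=u_a$. So the image $r$ of $k$, being finite and connected, is an admissible subtree. Regarding $k$ as a morphism $q\to r$, we have $G(k)g=f_r$, because the two sides agree on vertices. Therefore
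\[(h,g)=(\pi|_r\,k,\,g)\sim(\pi|_r,\,G(k)g)=(\pi|_r,f_r).\qedhere\]
\end{proof}

\begin{rmk}The arrows $p\to q$ of $\Theta_G$ are arbitrary functions between vertex sets, so $\Theta_G$ is equivalent to the category of non-empty finite sets. As observed in \cite[4.16]{BMW}, Theorems \ref{thm:nerve} and \ref{thm:groupoid} thus yield Grothendieck's description of groupoids by symmetric simplicial sets.\end{rmk}

\end{document}
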